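\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\hu}{\hat u}
\newcommand{\hv}{\hat v}
\newcommand{\case}[2]{\medskip\noindent\textbf{Case #1:} #2\par\nopagebreak\smallskip\noindent}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{A uniform classification of boundary face operators for\\ Temperley-Lieb and dilute Temperley-Lieb models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the meromorphic solutions of the boundary Yang-Baxter equation for the Temperley-Lieb and dilute Temperley-Lieb face operators over an arbitrary \textit{boundary system}. Boundary systems include those of the ghost algebra, of the label algebra with any number of labels and any weights, of the Temperley-Lieb vertex models, and of height models with a fixed boundary height. The only condition on the crossing parameter is that the bulk face operator depends nontrivially on the spectral parameter. The fully-packed model has one family of solutions. The dilute model has two, except for exactly two boundary systems, with loop parameters $1$ and $2$, where one further family appears. This extends Nurcombe's classification, which treats two labels and generic parameters.
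\end{abstract}

\tableofcontents

\section{Introduction}\label{s:intro}
To build commuting transfer tangles for a lattice model on a strip, one needs a boundary face operator that solves the \textit{boundary Yang-Baxter equation} (BYBE) \cite{Sklyanin,BPO}. For models based on the Temperley-Lieb (TL) or dilute TL algebra, the bulk face operator is given by one formula in all realisations. The BYBE, on the other hand, depends on the ways in which strings may end on the boundary, and it has been solved separately for each choice.

In the fully-packed case, the blob algebra provides a standard solution \cite{LevyMartin,DoikouMartin}. Avan, Kulish and Rollet \cite{AKR} classified the constant solutions for TL vertex models, and used them to construct solutions with a spectral parameter. In the dilute case, Yung and Batchelor \cite{YB} found two solutions with no strings attached to the boundary. Dubail, Jacobsen and Saleur \cite{DJS} found solutions in a dilute blob algebra, and de Gier, Lee and Rasmussen \cite{dGLR} found a family in which a single string may end on the boundary. Classifications are known for the diagonal boundary weights of TL and dilute TL height models \cite{BP}, and for the regular reflection matrices of the Izergin-Korepin vertex model \cite{LS}.

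Our starting point is the work of Nurcombe \cite{Ghost} on the ghost algebra and the dilute ghost algebra, where each string endpoint on the boundary is either odd or even. For generic parameters, \cite[Thms.~5.1 and 5.2]{Ghost} lists two families of solutions in the fully-packed case and five in the dilute case. The dilute list comes from a computer-assisted analysis of 110 functional equations. Replacing the two parities by an arbitrary set of labels gives the label algebra \cite{Label}, for which we know of no classification.

In this paper, we solve the BYBE in all of these settings at once. We define a \textit{boundary system} by three axioms, and prove the following.
\begin{itemize}
\item In the fully-packed model, every solution is of blob type (Theorem \ref{thm:dense}).
\item In the dilute model with crossing parameter $3\phi$, where $\sin2\phi\neq0$, every solution is either built from a single one-string state or is of blob type, with two exceptions. These are the one-state vertex system at $\sin3\phi=0$ and the two-state vertex system at $\cos2\phi=0$. Each has one further family, which we determine (Theorem \ref{thm:dilute}).
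\item The exceptions never occur for the ghost or label algebras. Hence the classification for these holds for any number of labels and all boundary weights, and includes all roots of unity with $\sin2\phi\ne0$ (Corollary \ref{cor:label}).
\end{itemize}
The formulas in the two main families are essentially those of \cite{DJS,dGLR,Ghost}, and the extra family at $\cos2\phi=0$ is a reflection matrix of Inami, Odake and Zhang \cite{IOZ}. What is new is the proof that there are no other solutions, for any boundary system.

We regard the boundary face operator as a state on two points, as in the crossed channel of Ghoshal and Zamolodchikov \cite{GZ}. The BYBE then has sixteen components, regardless of the number of labels. Two of them force the operators at different spectral parameters to commute, except in one exceptional system. After that, we separate variables as in \cite{Ghost}, whose parametrisation by a pair $(\sigma,\tau)$ we also borrow.

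Section \ref{s:systems} defines boundary systems and gives examples. Section \ref{s:loop} contains the two classification theorems, and Section \ref{s:label} applies them to the ghost and label algebras. The expansion of the BYBE into components is recorded in Appendix \ref{app:comp}.

\subsection{Terminology and notation}
All algebras are over $\C$, and all parameters are complex numbers. A boundary face operator is a meromorphic function of $u\in\C$ with values in a finite-dimensional space. We do not assume that it is invertible or regular at $u=0$. Equations between functions are identities of meromorphic functions, so $f\neq0$ means that $f$ is not identically zero.

We set $P=u+v$ and $M=u-v$, and note that these are independent variables. For a function $f$ of one variable, we write $f$ for $f(u)$ and $f'$ for $f(v)$. A prime never denotes a derivative.

\section{Boundary systems}\label{s:systems}

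\subsection{Definition and diagram algebras}
Fix a loop parameter $\beta\in\C$. A \textit{boundary system} is a graded associative algebra $W=\bigoplus_{j\geq0}W_j$ with $W_0=\C$, on which each TL diagram from $j$ points to $l$ points acts as a linear map $W_j\to W_l$, subject to the following axioms.
\begin{itemize}
\item[(B1)] The action respects identities and composition, with each loop replaced by $\beta$.
\item[(B2)] If $d_1\otimes d_2$ is obtained by placing two diagrams side by side, then $(d_1\otimes d_2)(z_1z_2)=d_1(z_1)\,d_2(z_2)$ for $z_1,z_2\in W$ of the appropriate degrees.
\item[(B3)] The algebra $W$ is free on a set of homogeneous generators of positive degree, and the image $\ell\in W_2$ of $1$ under the cup is nonzero.
\end{itemize}
An element of $W_j$ describes how $j$ strings, ordered from left to right, end on the boundary or on each other. The product places such states side by side, and (B3) says that this is done without relations.

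Let $\cap_i$ be the cap joining points $i$ and $i+1$. Let $\iota:W_2\to W_4$ insert a cup between the two points, so that $\iota(\xi\eta)=\xi\ell\eta$ for $\xi,\eta\in W_1$. For $z_1\in W_j$ and $z_2\in W_l$ with $j,l\geq1$, and for $k\in W_2$, define
\begin{align}
z_1\cdot z_2=\cap_j(z_1z_2), \qquad \tr k=\cap_1k.
\end{align}
Then $\ell\cdot z=z=z\cdot\ell$ and $\tr\ell=\beta$. The dot product is a bilinear form on $W_1$, and makes $W_2$ an associative algebra with identity $\ell$.

Each boundary system gives a one-boundary diagram algebra on $n$ nodes. Its underlying space is $W_{2n}$, where we list the left nodes from top to bottom and then the right nodes from bottom to top. Multiplication joins the right nodes of one factor to the left nodes of the next by nested caps. In the \textit{dilute} algebra, an element has one component in $W_{|I|}$ for each set $I$ of occupied nodes, and a product of components is zero if an occupied node meets an empty one. The TL and dilute TL diagrams belong to these algebras as images of $1\in W_0$.

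\subsection{Examples}
\textit{Label systems.} Take $N\geq1$ labels and any $N\times N$ matrix $\alpha$. Let $W_j$ have a basis of non-crossing diagrams in which each of $j$ points is either linked to another point, or connected to the boundary at a labelled endpoint. An arc whose left and right endpoints are labelled $i$ and $i'$ is replaced by $\alpha_{ii'}$. The free generators are the $N$ labelled strings and the diagrams whose first and last points are linked. This gives the one-boundary label algebra \cite{Label} and its dilute version. The one-boundary ghost algebras $\mathrm{Gh}^1_n$ and $\mathrm{dGh}^1_n$ of \cite{Ghost} are obtained from the labels (odd, even), with
\begin{align}
\alpha=\begin{pmatrix}\alpha_3&\alpha_1\\ \alpha_2&\alpha_3\end{pmatrix}. \label{eq:ghostalpha}
\end{align}
Indeed, a placement of ghosts is the same as a choice of parity for each endpoint.

\textit{Vertex systems.} Let $V$ have basis $e_1,\dots,e_N$ and a nondegenerate bilinear form $e_i\cdot e_j=\alpha_{ij}$, with $\sum_{i,j}\alpha_{ij}(\alpha^{-1})_{ij}=\beta$. Let $W$ be the tensor algebra of $V$. Caps act by the form, and cups insert $\ell=\sum_{i,j}(\alpha^{-1})_{ij}e_ie_j$. We call this an \textit{$N$-state vertex system}. For $N=2$ and a suitable form, it gives the six-vertex and Izergin-Korepin models, up to a gauge transformation. For $N=1$, we must have $\beta=1$. For $N=2$, we have
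\begin{align}
\beta=2-(\alpha_{12}-\alpha_{21})^2/\det\alpha,
\end{align}
so $\beta=2$ exactly when the form is symmetric. In that case we choose a basis $e_+,e_-$ with $e_\pm\cdot e_\pm=0$ and $e_\pm\cdot e_\mp=1$, so that
\begin{align}
\ell=e_+e_-+e_-e_+, \qquad\text{and we set}\qquad J=e_+e_--e_-e_+. \label{eq:J}
\end{align}

\textit{Height systems.} Take a locally finite graph, with loops allowed, whose adjacency matrix has a nowhere vanishing eigenvector with eigenvalue $\beta$. Fix a non-isolated vertex, and let $W_j$ have a basis of closed walks of length $j$ from that vertex. Caps and cups remove and insert backtracking steps, with the usual weights. The free generators are the walks that return to the fixed vertex exactly once. This describes height models with a fixed boundary height.

\subsection{Consequences of freeness}
\begin{lemma}\label{lem:free}
Let $W$ be a boundary system.
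\begin{itemize}
\item[(a)] The product $W_j\otimes W_l\to W_{j+l}$ is injective.
\item[(b)] If $\ell\in W_1W_1$, then $W$ is a vertex system. If $\ell\notin W_1W_1$, then no nonzero $Z\in W_1W_1$ has $\iota Z\in W_2W_2$.
\item[(c)] Let $\xi\in W_1$ be nonzero. Unless $W$ is the one-state vertex system, $\xi\xi$ and $\ell$ are linearly independent, and so are $\xi\xi\xi$, $\xi\ell$ and $\ell\xi$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) holds because a word in the generators has at most one prefix of degree $j$.

For (b), suppose that $\ell=\sum_ie_if_i$ with $e_i,f_i\in W_1$. Each $z\in W_j$ with $j\geq1$ satisfies $z=\ell\cdot z=\sum_ie_i(f_i\cdot z)$. Hence $W$ is the tensor algebra of $W_1$, the $e_i$ span $W_1$, and $\ell$ is inverse to the form on $W_1$. By (B2), $W$ is a vertex system. If instead $\ell\notin W_1W_1$, then $\ell$ involves a generator of degree $2$. For nonzero $Z\in W_1W_1$, the element $\iota Z$ then involves a word whose letters have degrees $1,2,1$, and no element of $W_2W_2$ does.

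For (c), if $\xi\xi\in\C\ell$, then $\ell$ is a multiple of $\xi\xi$, and $W_1=\C\xi$ by the proof of (b). Otherwise, suppose that $\rho_0\,\xi\xi\xi+\rho_1\,\xi\ell+\rho_2\,\ell\xi=0$. Multiply this on the right by $\rho_2\xi$, and subtract its product on the left with $\rho_1\xi$. This gives
\begin{align*}
\rho_0(\rho_2-\rho_1)\,\xi\xi\xi\xi+\rho_2^2\,\ell\xi\xi-\rho_1^2\,\xi\xi\ell=0.
\end{align*}
By (a), $\rho_1=\rho_2=0$, and then $\rho_0=0$.
\end{proof}

\section{Loop models}\label{s:loop}
Throughout this section, $W$ is an arbitrary boundary system.

\subsection{The boundary Yang-Baxter equation}
A dilute bulk face operator $R(z)$ is a linear combination of the nine dilute TL diagrams on two nodes. The empty diagram has weight $w_1(z)$. A diagram with one string has weight $w_2(z)$ if the string is horizontal, $w_3(z)$ if it joins two nodes on the same side, and $w_4(z)$ if it is diagonal. The diagram with two horizontal strings has weight $w_5(z)$, and the diagram with a link on each side has weight $w_6(z)$.

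A boundary face operator $K(u)$ acts on the top node. It has four components,
\begin{align}
c(u)\in\C,\qquad x(u)\in W_1,\qquad y(u)\in W_1,\qquad k(u)\in W_2,
\end{align}
in which neither node, only the left node, only the right node, and both nodes are occupied, respectively. The BYBE is $E=0$, where
\begin{align}
E=R(u-v)K(u)R(u+v)K(v)-K(v)R(u+v)K(u)R(u-v). \label{eq:BYBE}
\end{align}
Any meromorphic multiple of a solution is a solution. The fully-packed model is the case where $w_1,\dots,w_4$ and $c,x,y$ are all zero.

Number the nodes $1,2,3,4$ in the order top left, bottom left, bottom right, top right, and let $E_I$ be the component of $E$ with occupied nodes $I$. Write $p_i=w_i(P)$, $m_i=w_i(M)$ and $T=\tr k$, and define
\begin{align}
\Gamma=k\cdot k'-k'\cdot k,\qquad \Delta=xy'-x'y,\qquad \Theta=yy'-x'x,\qquad Z=p_5\Gamma+p_2\Delta.
\end{align}
From Appendix \ref{app:comp}, we have
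\begin{align}
E_{14}&=m_2(p_1\Delta+p_2\Gamma)+m_4p_3\Theta, \label{eq:E14}\\
E_{23}&=m_2p_6(yx'-y'x)+m_2p_5(y\cdot x'-y'\cdot x)\ell+m_4p_3(xx'-y'y), \label{eq:E23}\\
E_{13}&=m_2p_3(xx'-x'x)+m_2p_4(c'k-ck')\nonumber\\
&\quad+m_4\big(p_6yx'-p_1x'y-p_2k'\cdot k+(p_5\,y\cdot x'+p_2cc')\ell\big), \label{eq:E13}\\
E_{123}&\equiv m_5p_6kx'-m_2p_6k'x-m_4(p_3k'y+p_4x'k) \pmod{\ell W_1+W_1\ell}, \label{eq:E123}\\
E_{124}&=m_5(p_3ky'+p_4xk')-m_2(p_3k'y+p_4x'k)-m_4\big(p_6k'x+(p_5\,k'\cdot x+p_2cx')\ell\big)\nonumber\\
&\quad+\ell\big(m_6(p_3Ty'+p_4\,x\cdot k')+m_3(p_1cy'+p_2\,y\cdot k')\big), \label{eq:E124}\\
E_{1234}&=m_5p_6(kk'-k'k)+m_5\,\iota Z+\ell X-(X-m_6Z-m_3p_4\Theta)\ell, \label{eq:E1234}
\end{align}
where $X=m_6(p_6Tk'+p_5\,k\cdot k'+p_2xy')+m_3(p_3ck'+p_4yy')$. Joining the middle points of \eqref{eq:E1234} gives
\begin{align}
\cap_2E_{1234}=m_5(p_6\Gamma+\beta Z)+m_6Z+m_3p_4\Theta. \label{eq:cap}
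\end{align}

\begin{lemma}\label{lem:line}
Suppose that $w_5w_6\neq0$, $E_{1234}=0$ and $\Gamma=\Delta=\Theta=0$. Then $k(u)=a(u)\ell+b(u)C$ for scalar functions $a,b$ and a constant $C\in W_2$. Here either $b$ and $C$ are both zero, or $b\neq0$ and $C\notin\C\ell$.
\end{lemma}

\begin{proof}
We have $m_5p_6(kk'-k'k)+\ell X-X\ell=0$. By Lemma \ref{lem:free}(a), this holds in $W_2\otimes W_2$. The image $\bar k$ of $k$ in $W_2/\C\ell$ therefore satisfies $\bar k(u)\otimes\bar k(v)=\bar k(v)\otimes\bar k(u)$, so its values lie on one line.
\end{proof}

\subsection{Fully-packed model}
Let $\beta=2\cos\lambda$, $w_5(z)=\sin(\lambda-z)$ and $w_6(z)=\sin z$.

\begin{theorem}\label{thm:dense}
Let $\sin\lambda\neq0$. The solutions of the fully-packed BYBE are the meromorphic multiples of
\begin{align}
k(u)=\big(\kappa+t\cos2u-s\cos(2u-\lambda)\big)\ell+2\sin\lambda\,\sin2u\;C, \label{eq:dense}
\end{align}
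where $\kappa,s,t\in\C$ and $C\in W_2$ satisfy $C\cdot C=sC$ and $\tr C=t$.
\end{theorem}

\begin{proof}
The only component of $E$ is $E_{1234}$. By \eqref{eq:cap}, a solution has $(m_5p_6+\beta m_5p_5+m_6p_5)\Gamma=0$. At $M=0$ the scalar factor is $\sin\lambda\sin(2\lambda-P)$, so $\Gamma=0$ and Lemma \ref{lem:line} applies. Every multiple of $\ell$ is a solution, and is covered by $C=0$. Otherwise we rescale so that $k=a\ell+C$ with $C\notin\C\ell$. Then
\begin{align*}
E_{1234}=\ell Y-Y\ell,\qquad Y=m_5p_6(a-a')C+m_6(p_6Tk'+p_5\,k\cdot k'),
\end{align*}
and this is zero if and only if $Y\in\C\ell$. In particular, $C\cdot C\in\spn(\ell,C)$. After adding a constant multiple of $\ell$ to $C$, we may assume that $C\cdot C=sC$. With $t=\tr C$, the coefficient of $C$ in $Y$ is
\begin{align*}
m_5p_6(a-a')+m_6p_6(\beta a+t)+m_6p_5(a+a'+s)=\tfrac12\big(f(u)-f(v)\big),
\end{align*}
where $f(u)=2\sin\lambda\sin2u\,a(u)-t\cos2u+s\cos(2u-\lambda)$. This vanishes exactly when $f$ is a constant $\kappa$. The same calculation shows that \eqref{eq:dense} is always a solution.
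\end{proof}

\subsection{Dilute model}
\subsubsection{Bulk face operator}
Let $\beta=-2\cos4\phi$ and $S=\sin2\phi$. We use the weights of \cite{IK,Nienhuis}, normalised as in \cite{Ghost}:
\begin{align}
w_1&=S\sin3\phi+\sin z\sin(3\phi-z), & w_2&=S\sin(3\phi-z), & w_3&=S\sin z,\nonumber\\
w_4&=\sin z\sin(3\phi-z), & w_5&=\sin(2\phi-z)\sin(3\phi-z), & w_6&=\sin z\sin(z-\phi).
\end{align}
If $S=0$, then $R(z)$ is a scalar function times a constant operator. We therefore assume that $S\neq0$. We will need the trigonometric identities
\begin{gather}
w_5=\tfrac12\big(\cos\phi-\cos(2z-5\phi)\big),\qquad w_6=\tfrac12\big(\cos\phi-\cos(2z-\phi)\big), \label{eq:id1}\\
w_1-w_5=2\cos\phi\sin z\sin(4\phi-z),\qquad w_1-w_6=2\cos\phi\sin(3\phi-z)\sin(z+\phi), \label{eq:id2}\\
w_1=q+r,\qquad w_5+\beta w_6=q-r, \label{eq:id3}\\
S^2\sin z-w_1\sin(z-\phi)=w_5\sin(z+\phi), \label{eq:id4}
\end{gather}
where $q(z)=S\sin3\phi-\cos3\phi\sin^2z$ and $r(z)=\sin3\phi\sin z\cos z$.

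There are two symmetries of the BYBE.
\begin{itemize}
\item[(S1)] $K(u)$ is a solution for $\phi$ if and only if $K(-u)$ is a solution for $-\phi$.
\item[(S2)] $(c,x,y,k)$ is a solution for $\phi+\pi$ if and only if $(c,\ii x,-\ii y,k)$ is a solution for $\phi$.
\end{itemize}
The first holds because the weights are unchanged by $(z,\phi)\mapsto(-z,-\phi)$. For the second, note that $\phi\mapsto\phi+\pi$ negates every weight except $w_3$. Conjugation by $\ii$ to the power of the number of occupied nodes negates only $w_3$.

\subsubsection{Boundary face operators}
Let $h=\phi/2$. For $\sigma,\tau\in\C$, define
\begin{align}
L(z)=\sigma\cos z-\tau\sin z,\qquad \Phi(z)=2\sigma\tau\cos z+(\sigma^2-\tau^2)\sin z.
\end{align}

\begin{theorem}\label{thm:dilute}
Let $\sin2\phi\neq0$. The solutions of the dilute BYBE are the meromorphic multiples of the following.

\smallskip\noindent\textup{\textbf{Solution I.}} Let $\xi\in W_1$ and $\omega=\xi\cdot\xi$. Let $(\varepsilon,\theta)$ be $(1,\sin)$ or $(-1,\cos)$. Then
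\begin{align}
x&=\varepsilon y=S\sin2u\;\xi,\nonumber\\
c&=2\cos\phi\;\theta(u+3h)-\omega\,\theta(u+h)\,\theta(u-h)\,\theta(u-3h),\\
k&=\varepsilon\,\theta(u-3h)\big(\omega\,\theta(u-h)^2-2\cos\phi\big)\ell+S\sin2u\;\theta(u-h)\,\xi\xi.\nonumber
\end{align}

\noindent\textup{\textbf{Solution II.}} Let $\sigma,\tau\in\C$ and $C\in W_2$ satisfy $C\cdot C=-\Phi(\phi)C$ and $\tr C=\Phi(-3\phi)$. Then
\begin{align}
x=y=0,\qquad c=L(\phi-u)L(u),\qquad k=L(\phi-u)L(-u)\,\ell+\sin2u\;C.
\end{align}

\noindent\textup{\textbf{Solution III,}} only for the one-state vertex system with $\sin3\phi=0$. Let $\varepsilon=\pm1$, and let $x$ and $c$ be arbitrary. Then
\begin{align}
y=\varepsilon x,\qquad k=-\varepsilon\cos3\phi\;c\,\ell.
\end{align}

\noindent\textup{\textbf{Solution IV,}} only for the two-state vertex system with $\cos2\phi=0$. Let $\phi=\pi/4$, $\hu=u-\pi/8$, $\kappa\in\C$ and $\xi=\xi_+e_++\xi_-e_-$, in the notation of \eqref{eq:J}. Then
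\begin{align}
x&=\sin2u\,(\cos\hu\;\xi+\kappa\sin\hu\;J\cdot\xi),\qquad y=\sin2u\,(\cos\hu\;\xi-\kappa\sin\hu\;J\cdot\xi),\nonumber\\
c&=\cos^2\hu-\kappa^2\sin^2\hu+\tfrac1{2\sqrt2}\,\xi_+\xi_-\sin4\hu,\nonumber\\
k&=\Big(\cos\hu\cos\big(\hu+\tfrac\pi4\big)+\kappa^2\sin\hu\sin\big(\hu+\tfrac\pi4\big)+\tfrac12\xi_+\xi_-\sin2\hu\Big)\ell\\
&\quad+\sin2u\Big(\kappa J+\tfrac1{\sqrt2}\sin2\hu\,\big(\xi_+^2e_+e_++\xi_-^2e_-e_-\big)\Big).\nonumber
\end{align}
For the other zeros of $\cos2\phi$, Solution IV is the image of this under \textup{(S1)} and \textup{(S2)}.
\end{theorem}

Solution III contains a free function even after rescaling. Solution IV has $\Gamma\neq0$ when $\kappa$ and $\xi$ are nonzero, while Solutions I and II have $\Gamma=0$. Hence Solutions I and II suffice for every boundary system if and only if $\sin3\phi\sin4\phi\neq0$.

\begin{proof}
We first show that Solutions I, III and IV satisfy the BYBE. Solution II is verified in Case 1.1 below.

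For Solution I, (S2) interchanges the two values of $\varepsilon$, so let $\varepsilon=1$. In the ghost system \eqref{eq:ghostalpha}, with $\xi$ the odd label and $\omega=\alpha_3$ an indeterminate, it is a solution by \cite[Thm.~5.2]{Ghost}: it is Solution I there, with $\mu=1$, $\nu=0$ and $b(u)=S\sin2u$. In any boundary system, each $E_I$ is a combination of states obtained by inserting cups into powers of $\xi$, with coefficients that are analytic functions of $u,v,\phi,\omega$ alone. In the ghost system these states are distinct diagrams. The coefficients therefore vanish identically.

For Solution III, let $\delta=\cos3\phi=\pm1$. The dilute algebra on two nodes is $\operatorname{End}(\C^2\otimes\C^2)$, and \eqref{eq:id3} gives
\begin{align}
w_1=w_4=w_5+w_6=-\delta\sin^2z,\qquad w_2=-\delta S\sin z,\qquad w_3=S\sin z. \label{eq:perc}
\end{align}
Thus $R(z)=-\delta\sin z\,\Pi\,D_+(z)$, where $\Pi$ is the flip and
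\begin{align*}
D_\pm(z)=\sin z\pm S\,\Lambda\otimes\Lambda,\qquad \Lambda=\begin{pmatrix}0&j\\ j^{-1}&0\end{pmatrix},\qquad j^2=-\delta.
\end{align*}
Solution III satisfies $K\Lambda=\pm\Lambda K$, with sign $-\varepsilon\delta$. Both terms of \eqref{eq:BYBE} are then equal to $\sin M\sin P\,D_+(M)D_\pm(P)\big(K(v)\otimes K(u)\big)$.

For Solution IV, use the basis ($e_+$, empty, $e_-$) at each node, with $e_ie_{-j}$ as the $(i,j)$ matrix unit. Then $R(z)$ is the braid form of the Zamolodchikov-Fateev matrix \cite[Eq.~(2.2)]{IOZ} with anisotropy $\pi/4$ and normalisation $\sin(z+\pi/4)$. The three-parameter matrix $K(u;\zeta,\mu,\tilde\mu)$ of \cite[Eq.~(3.3)]{IOZ} solves the BYBE for this bulk matrix for all $\zeta,\mu,\tilde\mu$. Setting $\cot\zeta=\kappa$ and $(\mu,\tilde\mu)=-\sin\zeta\,(\xi_+,\xi_-)$, and dividing by $-\sin^2\zeta$, gives Solution IV. The values $\kappa=\pm\ii$ follow by continuity.

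\medskip
Now let $K$ be any nonzero solution. From \eqref{eq:E14}, we have
\begin{align}
p_1\Delta+p_2\Gamma+\sin M\sin P\;\Theta=0. \label{eq:R1}
\end{align}
Since $m_3p_4=p_2\sin M\sin P$, we can eliminate $\Theta$ from \eqref{eq:cap} to find
\begin{align}
m_5\Omega+m_6Z=p_2(p_1\Delta+p_2\Gamma),\qquad\text{where }\Omega=p_6\Gamma+\beta Z. \label{eq:R2}
\end{align}
Interchanging $u$ and $v$ fixes $P$ and negates $M$, $\Gamma$ and $\Delta$. Hence \eqref{eq:R2} also holds with $w_i(-M)$ in place of $m_i$. Subtracting the two versions and using \eqref{eq:id1} gives $\sin5\phi\,\Omega+\sin\phi\,Z=0$. We can therefore write
\begin{align}
\Omega=-\sin\phi\;\Upsilon,\qquad Z=\sin5\phi\;\Upsilon \label{eq:Ups}
\end{align}
for some $W_2$-valued function $\Upsilon$. As $p_6\Gamma=\Omega-\beta Z$ and $p_2\Delta=Z-p_5\Gamma$, each of $\Gamma$ and $\Delta$ is $\Upsilon$ times a function of $P$ alone. By \eqref{eq:id1}, equation \eqref{eq:R2} then takes the form
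\begin{align*}
\big(\sin4\phi\cos2M-f(P)\big)\Upsilon=0
\end{align*}
for some function $f$. If $\sin4\phi\neq0$, it follows that $\Upsilon=0$, and so $\Gamma=\Delta=\Theta=0$.

If $\sin4\phi=0$, then $\cos2\phi=0$, and the symmetries reduce us to $\phi=\pi/4$. Here $\beta=2$, and \eqref{eq:Ups} gives $\Omega=Z$, so $Z=-p_6\Gamma$. With $Q=P-\pi/4$, we have
\begin{align*}
p_2=\cos Q,\qquad p_6=\sin P\sin Q,\qquad p_5+p_6=\tfrac1{\sqrt2},\qquad p_1-p_6=\sqrt2\cos^2Q.
\end{align*}
Together with \eqref{eq:R1}, this yields
\begin{align}
\Gamma=-\sqrt2\cos Q\;\Delta,\qquad \sin Q\;\Delta+\sin M\;\Theta=0. \label{eq:special}
\end{align}
Hence either $\Gamma=\Delta=\Theta=0$, or we may assume that $\phi=\pi/4$ and $\Gamma\neq0$.

\case{1}{$\Gamma=\Delta=\Theta=0$}
Write $k=a\ell+bC$ as in Lemma \ref{lem:line}. The equation $\Theta=0$ says that $y(u)\otimes y(v)=x(v)\otimes x(u)$. Setting $v=u$ shows that $y=\varepsilon x$, and the sign $\varepsilon$ is constant because $x$ and $y$ are meromorphic. It then follows that $x$ is a scalar function times a constant vector.

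For any pair of functions $a,c$, we set $A_+=(a+c)\sin u$ and $A_-=(a-c)\cos u$, so that
\begin{align}
a\sin P+c\sin M=A_+\cos v+A_-\sin v,\qquad c\sin P+a\sin M=A_+\cos v-A_-\sin v. \label{eq:Apm}
\end{align}

\case{1.1}{$x=y=0$}
By \eqref{eq:E13}, $C\cdot C\in\spn(\ell,C)$. We may thus choose $C$ with $C\cdot C=sC$, and we set $t=\tr C$. We also rescale so that $b$ is the constant $0$ or $1$. By Appendix \ref{app:comp}, the only components of $E$ that can be nonzero are
\begin{gather*}
E_{13}=-E_{24}=S\sin(3\phi-M)\sin(3\phi-P)\,(F_1\ell+F_2C),\\
E_{12}=-E_{34}=S(F_3\ell+F_4C),\qquad E_{1234}=F_5(\ell C-C\ell),
\end{gather*}
where $T=\beta a+tb$ and
\begin{align*}
F_1&=(ac'-a'c)\sin P+(cc'-aa')\sin M,\\
F_2&=b\big[(c'-c)\sin P-(a+a'+s)\sin M\big],\\
F_3&=(m_5ac'+m_6Tc'-m_1a'c)\sin P+(p_1cc'-p_6Ta'-p_5aa')\sin M,\\
F_4&=b\big[(m_5c'-m_1c)\sin P-\big(p_6T+p_5(a+a'+s)\big)\sin M\big],\\
F_5&=b\big[m_5p_6(a-a')+m_6\big(p_6T+p_5(a+a'+s)\big)+m_3p_3c\big].
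\end{align*}

By \eqref{eq:Apm}, $F_1=A_-A_+'-A_+A_-'$. Hence $F_1=0$ if and only if $(A_+,A_-)=(\sigma,\tau)\,G$ for a constant $(\sigma,\tau)\neq(0,0)$ and a function $G$, possibly zero. Equivalently,
\begin{align}
a=\frac{G(u)L(-u)}{\sin2u},\qquad c=\frac{G(u)L(u)}{\sin2u}. \label{eq:ac}
\end{align}
We assume this from now on. The addition formulas then give
\begin{align}
a'\sin(P-\phi)-c'\sin(M-\phi)=G(v)L(\phi-u). \label{eq:key}
\end{align}
Using \eqref{eq:id3}, we can write
\begin{align*}
F_3&=q(M)(ac'-a'c)\sin P+q(P)(cc'-aa')\sin M\\
&\quad-r(M)(ac'+a'c)\sin P+r(P)(cc'+aa')\sin M\\
&\quad-tb\sin P\sin M\big(a'\sin(P-\phi)-c'\sin(M-\phi)\big).
\end{align*}
The first two lines are $GG'\sin P\sin M$ times $2\sigma\tau\cos3\phi$ and $-(\sigma^2-\tau^2)\sin3\phi$, respectively. With \eqref{eq:key}, this gives
\begin{align}
F_3=\sin P\sin M\;G(v)\big(\Phi(-3\phi)G(u)-tb\,L(\phi-u)\big). \label{eq:F3}
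\end{align}
If $b=0$, then $G\neq0$, so $\Phi(-3\phi)=0$, and $K$ is a multiple of Solution II with $C=0$.

Now let $b=1$. By \eqref{eq:Apm}, $F_2=G(v)L(u)-G(u)L(v)-s\sin M$. Fixing $v$, we see that $F_2=0$ if and only if
\begin{align}
G(u)=\gamma_1\cos u+\gamma_2\sin u,\qquad s=-(\gamma_1\tau+\gamma_2\sigma), \label{eq:G}
\end{align}
for some $\gamma_1,\gamma_2\in\C$. Assume this as well. Using $F_2=0$ to eliminate $a+a'+s$, we find
\begin{align*}
F_4/\sin P=(m_5-p_5)(c'-c)-(m_1-m_5)c-T\sin M\sin(P-\phi).
\end{align*}
Here $m_5-p_5=\sin(5\phi-2u)\sin2v$ by \eqref{eq:id1}, and $m_1-m_5$ is given by \eqref{eq:id2}. Substituting \eqref{eq:ac} and \eqref{eq:G}, we obtain
\begin{align*}
\frac{F_4\sin2u}{\sin P\sin M}&=2\sin(5\phi-2u)(\gamma_1\sigma\cos u\cos v+\gamma_2\tau\sin u\sin v)\\
&\quad-2\cos\phi\sin(4\phi-M)G(u)L(u)-\sin(P-\phi)\big(\beta G(u)L(-u)+t\sin2u\big).
\end{align*}
As a function of $v$, this is a linear combination of $\cos v$ and $\sin v$. It therefore vanishes if and only if it vanishes at $v=\phi-u$ and at $v=u-4\phi$. Its values there are $\sin(5\phi-2u)\sin2u$ times
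\begin{gather*}
\gamma_1(\sigma\sin\phi+\tau\cos\phi)-\gamma_2(\sigma\cos\phi-\tau\sin\phi)\\
\text{and}\qquad t+(\gamma_1\sigma-\gamma_2\tau)\sin4\phi-(\gamma_1\tau+\gamma_2\sigma)\cos4\phi,
\end{gather*}
respectively. The first is zero exactly when $G(u)=\rho L(\phi-u)$ for some $\rho\in\C$. Then $s=-\rho\,\Phi(\phi)$, and the second is zero exactly when $t=\rho\,\Phi(-3\phi)$. Absorbing $\sqrt\rho$ into $(\sigma,\tau)$, we see that $K$ is a multiple of Solution II.

Conversely, these conditions give $F_1=F_2=F_4=0$, and $F_3=0$ by \eqref{eq:F3}. For $F_5$, we use $F_4=0$, then \eqref{eq:id4}, and then \eqref{eq:key} twice, to find
\begin{align*}
F_5/\sin P&=m_5(a-a')\sin(P-\phi)+(m_5c'-m_1c)\sin(M-\phi)+S^2c\sin M\\
&=m_5\big((a-a')\sin(P-\phi)+c'\sin(M-\phi)+c\sin(M+\phi)\big)\\
&=m_5\big(G(u)L(\phi-v)-G(v)L(\phi-u)\big)=0.
\end{align*}
This does not require $\ell$ and $C$ to be independent, so Solution II always satisfies the BYBE.

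\case{1.2}{$x\neq0$}
By (S2), we may assume that $\varepsilon=1$. After rescaling, $x=y=\xi$ is a nonzero constant, and we set $\omega=\xi\cdot\xi$. Using \eqref{eq:id2}, the equation $E_{13}=0$ becomes
\begin{align}
S\sin P\,(c'k-ck')+\sin M\Big(\big(Scc'+\omega\sin(2\phi-P)\big)\ell-2\cos\phi\sin(P+\phi)\,\xi\xi-S\,k'\cdot k\Big)=0. \label{eq:13odd}
\end{align}

\case{1.2.1}{$W$ is not the one-state vertex system}
Modulo $\spn(\ell,C)$, equation \eqref{eq:13odd} reads
\begin{align*}
2\cos\phi\sin(u+v+\phi)\,\xi\xi+S\,b(u)b(v)\,C\cdot C\equiv0.
\end{align*}
Since $\sin(u+v+\phi)$ is not a function of $u$ times a function of $v$, we must have $\xi\xi\in\spn(\ell,C)$. By Lemma \ref{lem:free}(c), it follows that $b\neq0$ and that we may take $C=\xi\xi$. The same lemma lets us compare coefficients of $\xi\xi\xi$, $\xi\ell$ and $\ell\xi$.

The coefficient of $\xi\xi\xi$ in $E_{123}$ is
\begin{align*}
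(m_5p_6-m_4p_4)b-(m_2p_6+m_4p_3)b'=2m_2\sin P\cos(v-h)\big(b\sin(v-h)-b'\sin(u-h)\big).
\end{align*}
Hence $b=\rho\sin(u-h)$ with $\rho\neq0$. Replacing $K$ by $\rho K$ and $\xi$ by $\rho\xi$, we may take $\rho=1$. Now $x$, $y$ and $b$ agree with those of Solution I divided by $S\sin2u$.

Let $\tilde a$ and $\tilde c$ be the differences between the remaining coefficients of these two solutions, and form $\tilde A_\pm$ from them. The coefficient of $\xi\ell$ in \eqref{eq:E124} and the coefficient of $\xi\xi$ in \eqref{eq:13odd} are affine functions of $(a,c)$. Their linear parts give
\begin{gather*}
\tilde a'\sin2v=\tilde a\sin P+\tilde c\sin M,\\
b\,(\tilde c'\sin P-\tilde a'\sin M)=b'(\tilde c\sin P+\tilde a\sin M).
\end{gather*}
By \eqref{eq:Apm}, the first equation shows that $\tilde A_+$ and $\tilde A_-$ are constants. The second then shows that $\sin(u-h)(\tilde A_+\cos u-\tilde A_-\sin u)$ is constant. This vanishes at $u=h$, so $\tilde A_\pm=0$. Thus $K$ is a multiple of Solution I.

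\case{1.2.2}{$W$ is the one-state vertex system}
Here $\beta=1$, $k=a\ell$, $\xi\xi=\omega\ell$ with $\omega\neq0$, and $\xi\ell=\ell\xi$. With $w_7=w_5+w_6$, the equations $E_{124}=0$ and \eqref{eq:13odd} become
\begin{gather}
(m_7p_3-m_2p_4)a+(m_3p_1-m_4p_2)c+(m_7p_4+m_3p_2-m_2p_3-m_4p_7)a'=0, \label{eq:lin}\\
S\,F_1=\omega(1+2\cos2\phi)\sin M\sin P, \label{eq:quad}
\end{gather}
where $F_1$ is as in Case 1.1. If $\sin3\phi=0$, then by \eqref{eq:perc}, equation \eqref{eq:lin} is a nonzero multiple of $a+\delta c=0$. This gives Solution III.

Suppose that $\sin3\phi\neq0$, so that $1+2\cos2\phi\neq0$. The coefficient of $c$ in \eqref{eq:lin} is nonzero. So is that of $a'$, which equals $S\sin3\phi\,(p_4-p_3)$ at $M=0$. A solution $(a,c)$ of \eqref{eq:lin} is therefore determined by its value at one generic point, and the solutions form a space of dimension at most two.

For each $\rho\neq0$, take Solution I with the vector $\xi/\rho$, and multiply it by $\rho/(S\sin2u)$. The result has $x=y=\xi$, and its remaining components have the form
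\begin{align*}
(a,c)=\rho\,(a_0,c_0)+\omega\rho^{-1}(a_1,c_1),
\end{align*}
with $c_0$ and $c_1$ linearly independent. Hence every solution of \eqref{eq:lin} is $\mu_0(a_0,c_0)+\mu_1(a_1,c_1)$ for some $\mu_0,\mu_1\in\C$. The left side of \eqref{eq:quad} is a quadratic form in $(\mu_0,\mu_1)$, and it equals the right side at $(\rho,\omega/\rho)$ for every $\rho\neq0$. It must therefore be $\mu_0\mu_1(1+2\cos2\phi)\sin M\sin P$. So $\mu_0\mu_1=\omega$, and $K$ is a multiple of Solution I.

\case{2}{$\phi=\pi/4$ and $\Gamma\neq0$}
We first identify $W$. Since $Z=-p_6\Gamma$, the equation $E_{1234}=0$ gives
\begin{align}
\iota\Gamma=kk'-k'k+\ell Y_1+Y_2\ell \label{eq:iota}
\end{align}
for some $W_2$-valued $Y_1$ and $Y_2$. By \eqref{eq:special}, $\Gamma\in W_1W_1$, so Lemma \ref{lem:free}(b) shows that $W$ is an $N$-state vertex system.

Fix $u$ and $v$ where $\Gamma\neq0$, and write $\Gamma=\sum_{j=1}^d\xi_j\eta_j$ with $d$ minimal. As an element of $W_2\otimes W_2$, the tensor $\iota\Gamma$ has rank $dN$. Its left and right spaces are $\spn(\xi_j)W_1$ and $W_1\spn(\eta_j)$. If $d<N$, then neither contains $\ell$, so the rank is unchanged when both factors are reduced modulo $\ell$. In that case \eqref{eq:iota} gives $dN\leq2$. If $d=N$, then \eqref{eq:iota} gives $N^2\leq4$ directly. As $\beta=2$, we conclude that $N=2$ and that the form is symmetric.

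Next we find $x$ and $y$. By \eqref{eq:special}, $\Theta$ is symmetric in $u$ and $v$, so
\begin{align*}
(xx'-x'x)+(yy'-y'y)=0.
\end{align*}
Using \eqref{eq:special} again, $E_{23}=0$ becomes
\begin{align*}
p_6\big((xy'-y'x)+(yx'-x'y)\big)+p_5(y\cdot x'-y'\cdot x)\ell=0.
\end{align*}
The first term is an antisymmetric tensor and the second is symmetric, so both vanish. It follows that $x+y$ and $x-y$ each have a fixed direction. Write $x=f\xi+g\eta$ and $y=f\xi-g\eta$, for scalar functions $f,g$ and constant $\xi,\eta\in W_1$. With $\Sigma=\xi\eta+\eta\xi$, we have
\begin{align*}
\Delta=(f'g-fg')\Sigma,\qquad \Theta=-(f'g+fg')\Sigma.
\end{align*}
Since $\Delta\neq0$, each of $f,g,\xi,\eta$ is nonzero. Let $\hv=v-\pi/8$, so that $Q=\hu+\hv$ and $M=\hu-\hv$. The second equation of \eqref{eq:special} becomes $f'g\cos\hu\sin\hv=fg'\sin\hu\cos\hv$. After rescaling $K$ and $\eta$, we thus have $f=\cos\hu$ and $g=\sin\hu$. The equation $y\cdot x'=y'\cdot x$ now gives $\xi\cdot\eta=0$, so $\eta=\kappa J\cdot\xi$ for some $\kappa\neq0$.

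Write $k=a\ell+B$, with $B$ in $\spn(e_+e_+,e_-e_-,J)\cong\mathfrak{sl}_2$. By \eqref{eq:special},
\begin{align*}
B\cdot B'-B'\cdot B=-\tfrac1{\sqrt2}(\sin2\hu-\sin2\hv)\Sigma.
\end{align*}
The commutator is an isomorphism $\bigwedge^2\mathfrak{sl}_2\to\mathfrak{sl}_2$. Hence $B\wedge B'$ is $\sin2\hu-\sin2\hv$ times a nonzero constant. The values of $B$ therefore lie in a plane, and fixing two values of $v$ shows that
\begin{align}
B=\sin2\hu\;B_1+B_0,\qquad B_1\cdot B_0-B_0\cdot B_1=-\tfrac1{\sqrt2}\Sigma, \label{eq:B}
\end{align}
for constants $B_0$ and $B_1$.

We substitute this into \eqref{eq:E123}. Using $\sin Q\;x+\sin M\;y=\sin2\hu\;x'$, we find
\begin{align*}
E_{123}\equiv\tfrac12m_2\sin P\,(\sin2\hu-\sin2\hv)\big(\sin2\hu\,(B_1x'-x'B_1)-(B_0x'+x'B_0)\big).
\end{align*}
So $B_1$ commutes with $x'$, and $B_0$ anticommutes with $x'$, in the quotient algebra $W/(\ell)=\C\langle e_+,e_-\rangle/(e_+e_-+e_-e_+)$. This algebra has no zero divisors. In it, $e_+e_+$ and $e_-e_-$ are central, and $J$ anticommutes with $W_1$. Hence $B_1\in\spn(e_+e_+,e_-e_-)$ and $B_0=\nu J$. By \eqref{eq:B}, $\nu\neq0$ and
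\begin{align*}
B_1=\frac{\kappa}{\sqrt2\,\nu}\big(\xi_+^2e_+e_++\xi_-^2e_-e_-\big).
\end{align*}
Multiplying $K$ and $\xi$ by $\kappa/\nu$, we may take $\nu=\kappa$. Now $x$, $y$ and $B$ agree with those of Solution IV divided by $\sin2u$.

Finally, let $\tilde a$ and $\tilde c$ be the differences between the remaining coefficients of these two solutions. Reducing \eqref{eq:E13} modulo $\ell$ gives
\begin{align*}
(\tilde c'\sin P-\tilde a'\sin M)B-(\tilde c\sin P+\tilde a\sin M)B'=0.
\end{align*}
Since $B$ and $B'$ are linearly independent, $\tilde c\sin P+\tilde a\sin M=0$, and so $\tilde a=\tilde c=0$. Thus $K$ is a multiple of Solution IV.
\end{proof}

\section{The ghost algebra and the label algebra}\label{s:label}
In a label system with $N$ labels, we identify $W_1$ with $\C^N$ and $W_1W_1$ with the $N\times N$ matrices. Then $C\cdot C=C\alpha C$ and $\tr C=\sum_{i,j}C_{ij}\alpha_{ij}$.

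\begin{corollary}\label{cor:label}
Consider the label system with any $N$ and any $\alpha$.
\begin{itemize}
\item[(a)] For $\sin\lambda\neq0$, the solutions of the fully-packed BYBE are the meromorphic multiples of \eqref{eq:dense}. For $\sin2\phi\neq0$, the solutions of the dilute BYBE are the meromorphic multiples of Solutions I and II. In both cases, $C$ can be taken to be an $N\times N$ matrix with $C\alpha C=sC$ for some $s\in\C$.
\item[(b)] For $N=2$, and in particular for the ghost algebra, the nonzero matrices of this kind are: all matrices of rank one; the multiples of $\alpha^{-1}$, if $\det\alpha\neq0$; and all matrices, if $\alpha=0$.
\end{itemize}
\end{corollary}

\begin{proof}
Since $\ell$ is a free generator, $W$ is not a vertex system, so Solutions III and IV do not occur. As $W_2=\C\ell\oplus W_1W_1$, we may take $C\in W_1W_1$ in Lemma \ref{lem:line}. Then $C\cdot C\in W_1W_1$, so the condition $C\cdot C\in\spn(\ell,C)$ in the two proofs already gives $C\cdot C=sC$. For (b), every matrix of rank one satisfies $C\alpha C\in\C C$. An invertible matrix does so if and only if $\alpha C$ is a scalar matrix.
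\end{proof}

We can now compare with \cite[Thm.~5.2]{Ghost}. Solutions I and II there are our Solution I with $\varepsilon=1$ and $\varepsilon=-1$. Solutions III, IV and V there all belong to our Solution II. The first has $C$ proportional to $\alpha^{-1}$, and the other two have $C$ of rank at most one. For larger $N$ and invertible $\alpha$, the matrix $C\alpha$ can be any multiple of an idempotent or any matrix of square zero, so every rank occurs.

It remains to say which $C\neq0$ with $C\cdot C=sC$ and $\tr C=t$ occur in Solution II. The equations $s=-\Phi(\phi)$ and $t=\Phi(-3\phi)$ are linear in $2\sigma\tau$ and $\sigma^2-\tau^2$, with determinant $\pm\sin4\phi$. If $\beta\neq2$, they determine $(\sigma+\ii\tau)^2$ and $(\sigma-\ii\tau)^2$, so every such $C$ gives one or two solutions. If $\beta=2$, they can be solved only when $s=t$, and then they leave one parameter free.

\section{Discussion}
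We have classified the boundary face operators for the TL and dilute TL bulk weights over every boundary system. In the label systems, each solution involves only one boundary state, $\xi$ or $C$, besides $\ell$. It is thus the image of a solution in a one-label algebra or a blob algebra, however many labels are available. The equation at the opposite boundary is the mirror image of \eqref{eq:BYBE}, so these solutions can be used in the construction of commuting transfer tangles in \cite{BPO} and \cite[\S5]{Ghost}.

The freeness axiom cannot simply be omitted. Take a label system with $\alpha=0$, and set to zero all states with three or more endpoints on the boundary. The quotient satisfies (B1) and (B2), and every function $k(u)\in W_1W_1$ solves the BYBE there, with $c=x=y=0$.

The condition $W_0=\C$ means that the boundary has no internal degrees of freedom. It excludes operator-valued reflection matrices, and boundary weights that change the boundary height. Our results do not classify those, and it would be interesting to know how much of the argument survives when $W_0$ is a larger algebra.

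\appendix
\section{Components of the boundary Yang-Baxter equation}\label{app:comp}
Let $\Psi=K(u)R(P)K(v)$. Listing the bulk diagrams compatible with each set of occupied nodes gives
\begin{align*}
\Psi_\emptyset&=p_1cc'+p_2\,y\cdot x', & \Psi_{14}&=p_1xy'+p_2\,k\cdot k',\\
\Psi_1&=p_1c'x+p_2\,k\cdot x', & \Psi_4&=p_1cy'+p_2\,y\cdot k',\\
\Psi_2&=p_3c'y+p_4cx', & \Psi_3&=p_3cx'+p_4c'y,\\
\Psi_{12}&=p_3c'k+p_4xx', & \Psi_{13}&=p_3xx'+p_4c'k,\\
\Psi_{24}&=p_3yy'+p_4ck', & \Psi_{34}&=p_3ck'+p_4yy',\\
\Psi_{124}&=p_3ky'+p_4xk', & \Psi_{134}&=p_3xk'+p_4ky',\\
\Psi_{123}&=p_6kx'+(p_5\,k\cdot x'+p_2c'x)\ell, & \Psi_{234}&=p_6yk'+\ell(p_5\,y\cdot k'+p_2cy'),\\
\Psi_{23}&=p_6yx'+(p_5\,y\cdot x'+p_2cc')\ell, & \Psi_{1234}&=p_6kk'+\iota(p_5\,k\cdot k'+p_2xy').
\end{align*}
Left multiplication by $R=R(M)$ acts on nodes $1$ and $2$. For $I\subseteq\{3,4\}$, it is given by
\begin{align*}
(R\Psi)_I&=m_1\Psi_I+m_3\cap_1\!\Psi_{12I}, & (R\Psi)_{12I}&=m_5\Psi_{12I}+\ell\,(m_6\cap_1\!\Psi_{12I}+m_3\Psi_I),\\
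(R\Psi)_{1I}&=m_2\Psi_{1I}+m_4\Psi_{2I}, & (R\Psi)_{2I}&=m_2\Psi_{2I}+m_4\Psi_{1I}.
\end{align*}
Right multiplication is the mirror image of this, acting on nodes $4$ and $3$. We have $E=R\Psi-\bar\Psi R$, where $\bar\Psi$ is obtained from $\Psi$ by interchanging primed and unprimed quantities. Since $\cap_1\iota$ and $\cap_3\iota$ are both the identity on $W_2$, this yields \eqref{eq:E14}--\eqref{eq:E1234}.

When $x=y=0$ and $\Gamma=0$, the components with $|I|$ odd vanish, as do $E_\emptyset$, $E_{14}$ and $E_{23}$. Moreover, $E_{24}=-E_{13}$ and
\begin{align*}
E_{12}=-E_{34}=p_3(m_5c'k-m_1ck'+m_6Tc'\ell)+m_3(p_1cc'\ell-p_6Tk'-p_5\,k\cdot k').
\end{align*}
Substituting $k=a\ell+bC$ gives the functions $F_1,\dots,F_5$ of Case 1.1.

\end{document}
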